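# A short proof that a ℚ-factorial complete toric variety is a quotient of a poly weighted space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi and Terracini proved that every ℚ-factorial complete toric variety $X$ has a canonical universal covering in codimension one, that this covering is a poly weighted space $Y$, and that $X=Y/\pi_1^1(X)$. We give a short self-contained proof. The topological computation on which the original proof rests is replaced by one explicit homotopy along the one-parameter subgroups of the rays. No transversality, van Kampen theorem, purity theorem or Cox construction is needed.

## 1. The theorem

Varieties are complex and irreducible. Toric varieties are normal, of dimension $n\ge1$. The words *connected*, *covering* and *homotopy* refer to the classical topology. A Zariski open subset is **big** if its complement has codimension at least $2$.

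We use the definitions of [Bu, §3] and [RT, §1].

* The **fundamental group in codimension one** is $\pi_1^1(X)=\varprojlim\pi_1(U)$, where $U$ runs over the big open subsets of $X$.
* A **1-covering** is a finite surjective morphism of varieties $\psi:X'\to X$ that is a topological covering over some big open subset of $X$. We do not assume that $X'$ is normal.
* A 1-covering $\varphi:Y\to X$ is **universal** if for every 1-covering $\psi:X'\to X$ there is a 1-covering $f:Y\to X'$ with $\varphi=\psi\circ f$.
* A **poly weighted space** is a toric variety whose fan is complete and simplicial and whose primitive ray generators generate the lattice.

Let $X$ be the toric variety of a fan $\Sigma$ with lattice $N$. Assume that the primitive ray generators $v_1,\dots,v_r$ span $N_{\mathbb R}$, as they do when $X$ is complete. Put
$$\widehat N=\mathbb Zv_1+\dots+\mathbb Zv_r,\qquad G=N/\widehat N .$$
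Then $G$ is a finite abelian group. Let $Y$ be the toric variety of the same fan with lattice $\widehat N$, and let $\varphi:Y\to X$ be the torus-equivariant morphism induced by $\widehat N\subseteq N$. This construction involves no choices.

**Theorem.**

1. *The group $G$ is canonically a subgroup of the torus of $Y$. The morphism $\varphi$ is the geometric quotient by $G$, and it is a 1-covering. If $X$ is ℚ-factorial and complete, then $Y$ is a poly weighted space.*
2. *We have $\pi_1^1(Y)=1$ and, canonically, $\pi_1^1(X)\cong G$. Hence $X\cong Y/\pi_1^1(X)$, for an action that commutes with the torus action.*
3. *The 1-covering $\varphi$ is universal, and every universal 1-covering of $X$ is isomorphic to it over $X$.*

For ℚ-factorial complete $X$, this is the main theorem of Rossi and Terracini [RT, Thm. 2.2].

### Previous proofs

For Picard number one, the quotient description is due to Batyrev–Cox [BC, Lemma 2.11] and Conrads [Co, Prop. 4.7]. Its interpretation as a universal 1-covering is due to Buczyńska [Bu]. In general the construction of $Y$ is easy, and the content lies in parts 2 and 3. I know of three approaches to them.

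**Topological.** The proof in [RT] is brief because it quotes three results from [Bu].

* Removing a subvariety of codimension at least $2$ from a smooth variety preserves $\pi_1$ (Thm. 3.4). This excision theorem is proved by smooth approximation and transversality. A stronger transversality theorem is needed when the subvariety is singular.
* One has $\pi_1^1(X)=N/\widehat N$ (Thm. 4.8). This uses excision, surjectivity on $\pi_1$ for Zariski open subsets (Lemma 4.1), and van Kampen's theorem.
* A 1-covering is universal exactly when its source has trivial $\pi_1^1$ (Rem. 3.14, stated without proof).

**Algebraic.** Alexeev and Pardini [AP, Thm. 3.7] show that normal covers of a complete toric variety whose branch divisors are invariant are toric. They use purity of the branch locus and the classification of étale covers of a torus, and $Y$ appears in their proof. Rossi [Ro] uses purity and étale fundamental groups to construct the universal 1-covering whenever the rays span, over any algebraically closed field of characteristic zero. These methods see only finite covers, so by themselves they determine only the profinite completion of $\pi_1^1$.

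**Orbifold.** Poddar–Sarkar [PS, Thm. 3.2] and Harada–Krepski [HK] describe the universal covers of quasitoric orbifolds and of toric Deligne–Mumford stacks. The latter use the Cox quotient presentation. Passing from such results to $\pi_1^1$ again calls for excision.

### What is new

The theorem is known, and the contribution here is the proof. Its new ingredient is the Proposition in §3:

> Every big open subset $U\subseteq Y$ contains a nonempty Zariski open subset that can be contracted to a point inside $U$.

The contraction is given by a formula and handles an arbitrary big $U$ directly. It therefore replaces both the excision theorem and the van Kampen computation. The only general position argument it needs is that a set of dimension $n-2$ cannot dominate a variety of dimension $n-1$. To my knowledge this argument has not appeared before.

Two older ideas lie behind it. One is the classical contraction of the loop of a one-parameter subgroup through its limit point [Fu, §3.2]. The other is that of joining a generic point to a fixed point by a chain of affine lines, as in $\mathbb A^1$-homotopy theory [AM]. The remaining steps are standard and are written out in full. In particular, the quotient computation is that of [Fu, §2.2], and the fibre product argument for part 3 is the usual one (compare [Ro]).

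## 2. Prerequisites

We use elementary covering space theory, basic properties of finite morphisms and of quotients by finite groups, and two textbook facts.

**(A)** *An irreducible complex variety is connected* [Sh, Ch. VII, §2]. This is already needed to define $\pi_1^1$.

**(B)** *Charts of rays* [Fu, §§2.1, 2.3, 3.1]. Let $T$ be the torus of $Y$, and let $\lambda_i:\mathbb C^*\to T$ be the one-parameter subgroup given by $v_i$. The vector $v_i$ is primitive in $N$, hence in $\widehat N$. Completing it to a basis of $\widehat N$ identifies the affine chart of its ray with
$$Y_i=\mathbb C\times(\mathbb C^*)^{n-1}\ \supset\ T=(\mathbb C^*)^n,\qquad \lambda_i(z)=(z,1,\dots,1).$$
Here $T$ acts coordinatewise. The formula extends $\lambda_i$ to a morphism $\mathbb C\to Y_i$. The set $Y^\circ=\bigcup_iY_i$ is the union of the orbits of codimension at most one, so it is smooth, $T$-invariant and big.

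We also need a standard lemma, which is a special case of [Bu, Lemma 4.1].

**Lemma.** *Let $U$ be a smooth variety and $\Omega\subseteq U$ a nonempty Zariski open subset. If the inclusion $\Omega\hookrightarrow U$ is null-homotopic, then $U$ is simply connected.*

*Proof.* Let $p:E\to U$ be the topological universal covering. Then $E$ is a connected complex manifold, and $B=p^{-1}(U\setminus\Omega)$ is a nowhere dense closed analytic subset.

Take two points outside $B$ in a coordinate ball of $E$. The complex line through them cuts the ball in a disc, which meets $B$ in a closed discrete set. So the two points can be joined outside $B$. Chaining overlapping balls shows that $E\setminus B=p^{-1}(\Omega)$ is connected.

On the other hand, $p$ is trivial over $\Omega$, because the inclusion is null-homotopic. Hence $p$ has one sheet. ∎

## 3. The contraction

**Proposition.** *Every big open subset $U\subseteq Y$ contains a nonempty Zariski open subset $\Omega$ whose inclusion in $U$ is null-homotopic. Consequently, every big open subset of $Y^\circ$ is simply connected.*

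*Proof.* **General lines lie in $U$.** For $t\in T$, the line $t\lambda_i(\mathbb C)$ is the fibre through $t$ of the projection $Y_i\to(\mathbb C^*)^{n-1}$. The set $Y_i\setminus U$ has dimension at most $n-2$, so its projection is not Zariski dense. Hence there is a nonempty Zariski open set $A\subseteq T$ such that
$$t\,\lambda_i(\mathbb C)\subseteq U\qquad\text{for all }t\in A\text{ and all }i.\tag{1}$$
In particular $A\subseteq U$. After translating $U$ and $A$ by an element of $T$, we may assume that $1\in A$.

**Factor the identity of $T$.** The surjection $\mathbb Z^r\to\widehat N$, $e_i\mapsto v_i$, splits because $\widehat N$ is free. So there are linear forms $m_i:\widehat N\to\mathbb Z$ with $u=\sum_i m_i(u)v_i$ for all $u\in\widehat N$. Let $\chi_i:T\to\mathbb C^*$ be the character given by $m_i$, and define endomorphisms of $T$ by
$$P_0(t)=1,\qquad P_i(t)=\lambda_1(\chi_1(t))\cdots\lambda_i(\chi_i(t))\quad(1\le i\le r).$$
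Then $P_r$ induces the identity on $\widehat N$, so $P_r(t)=t$.

**Remove the factors one at a time.** Put
$$\Omega=\{t\in T:\ P_i(t)\in A\text{ for }i=0,\dots,r\}.$$
This set is Zariski open and contains $1$. It lies in $A\subseteq U$, since $P_r$ is the identity. For $t\in\Omega$ and $s\in[0,1]$, put
$$H_i(t,s)=P_{i-1}(t)\cdot\lambda_i\bigl(1-s+s\,\chi_i(t)\bigr).$$
This map is continuous, since $\lambda_i$ is defined on all of $\mathbb C$. It takes values in $U$ by (1), since $P_{i-1}(t)\in A$. It is therefore a homotopy in $U$ from $P_{i-1}|_\Omega$ to $P_i|_\Omega$.

Together, $H_1,\dots,H_r$ join the constant map $P_0$ to the inclusion $P_r:\Omega\hookrightarrow U$. This proves the first assertion, and the Lemma gives the second. ∎

**Example.** The vectors $v_1=(3,-1)$, $v_2=(-2,-1)$, $v_3=(0,1)$ define $\mathbb P(2,3,5)$. No two of them form a basis of $\mathbb Z^2$, so no toric chart is an affine plane. Take $\chi_1=\chi_2=x$ and $\chi_3=x^2y$. The homotopy follows three affine lines:
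$$(1,1)\ \rightsquigarrow\ (x^3,x^{-1})\ \rightsquigarrow\ (x,x^{-2})\ \rightsquigarrow\ (x,y).$$

## 4. Proof of the theorem

### Part 1: the quotient

The $v_i$ are the primitive ray generators of $Y$, and they generate its lattice. If $X$ is ℚ-factorial and complete, then $\Sigma$ is simplicial and complete, so $Y$ is a poly weighted space.

Let $M\subseteq\widehat M$ be the lattices dual to $N\supseteq\widehat N$. The pairing $(m,u)\mapsto e^{2\pi\sqrt{-1}\langle m,u\rangle}$ between $\widehat M/M$ and $G$ is perfect. It identifies $G$ with the kernel of
$$\varphi|_T:\ T=\operatorname{Hom}(\widehat M,\mathbb C^*)\longrightarrow\operatorname{Hom}(M,\mathbb C^*).$$
The group $G$ rescales each monomial $\chi^m$, and fixes it exactly when $m\in M$. So for every cone $\sigma\in\Sigma$,
$$\mathbb C[\sigma^\vee\cap\widehat M]^G=\mathbb C[\sigma^\vee\cap M].$$
These identities are compatible with passing to faces. Thus $\varphi$ is the geometric quotient by the finite group $G$. In particular it is finite and surjective, and its fibres are the $G$-orbits.

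By (B), the stabilizer in $T$ of a point of $Y_i$ is contained in $\lambda_i(\mathbb C^*)$. Since $v_i$ is primitive in $N$, the one-parameter subgroup $\varphi\circ\lambda_i$ is injective, so $G\cap\lambda_i(\mathbb C^*)=\{1\}$. Hence $G$ acts freely on $Y^\circ$.

It follows that $\varphi$ is a Galois covering with group $G$ over the big open set $X^\circ=Y^\circ/G$. So $\varphi$ is a 1-covering.

### Part 2: the fundamental group

The big open subsets of $Y^\circ$ are cofinal among those of $Y$, so the Proposition gives $\pi_1^1(Y)=1$.

Let $U\subseteq X^\circ$ be big. Since $\varphi$ is finite, $\varphi^{-1}(U)$ is big in $Y^\circ$, and so it is simply connected by the Proposition. Thus
$$\varphi^{-1}(U)\to U\quad\text{is the topological universal covering of }U.\tag{2}$$
Monodromy gives an isomorphism $\pi_1(U)\cong G$. It is independent of base points because $G$ is abelian, and it is compatible with shrinking $U$. These sets $U$ are cofinal among the big open subsets of $X$, so $\pi_1^1(X)\cong G$.

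The action of $G$ commutes with that of $T$ because $G\subseteq T$.

### Part 3: universality

Let $\psi:X'\to X$ be a 1-covering. Choose a big open set $U\subseteq X^\circ$ over which $\psi$ is a covering, and put $V=\varphi^{-1}(U)$.

The projection $Y\times_XX'\to Y$ is finite and surjective. Choose an irreducible component $C$, with its reduced structure, that maps onto $Y$. Over $V$ the projection is a covering, and this covering is trivial by (2). The part of $C$ over $V$ is irreducible, hence connected by (A), so it lies in a single sheet.

Thus the finite morphism $C\to Y$ is injective over $V$. In characteristic zero this makes it birational. Since $Y$ is normal, it is an isomorphism. We obtain a morphism
$$f:\ Y\cong C\hookrightarrow Y\times_XX'\longrightarrow X',\qquad \psi\circ f=\varphi .$$

The morphism $f$ is finite, being a closed immersion followed by a base change of $\varphi$. It is surjective, because $X'$ is irreducible of dimension $n$. The open set $\psi^{-1}(U)$ is big, because $\psi$ is finite. Finally, $f:V\to\psi^{-1}(U)$ is a surjective map between covering spaces of the manifold $U$, so it is itself a covering. Hence $f$ is a 1-covering, and $\varphi$ is universal.

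If $\psi$ is also universal, it factors through $\varphi$, so $\deg\psi\ge\deg\varphi=\deg\psi\cdot\deg f$. The two degrees are then equal. The factoring map $X'\to Y$ is therefore finite and birational, and so it is an isomorphism by normality of $Y$. ∎

## References

[AM] A. Asok and F. Morel, *Smooth varieties up to $\mathbb A^1$-homotopy and algebraic h-cobordisms*, arXiv:0810.0324.

[AP] V. Alexeev and R. Pardini, *On the existence of ramified abelian covers*, arXiv:1210.6174.

[BC] V. Batyrev and D. Cox, *On the Hodge structure of projective hypersurfaces in toric varieties*, Duke Math. J. **75** (1994), 293–338.

[Bu] W. Buczyńska, *Fake weighted projective spaces*, arXiv:0805.1211.

[Co] H. Conrads, *Weighted projective spaces and reflexive simplices*, Manuscripta Math. **107** (2002), 215–227.

[Fu] W. Fulton, *Introduction to Toric Varieties*, Annals of Mathematics Studies 131, Princeton University Press, 1993.

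[HK] M. Harada and D. Krepski, *Global quotients among toric Deligne–Mumford stacks*, arXiv:1302.0385.

[PS] M. Poddar and S. Sarkar, *On quasitoric orbifolds*, arXiv:0809.3132.

[Ro] M. Rossi, *Étale coverings in codimension 1 with applications to Mori Dream Spaces*, arXiv:1902.04784.

[RT] M. Rossi and L. Terracini, *A ℚ-factorial complete toric variety is a quotient of a poly weighted space*, Ann. Mat. Pura Appl. **196** (2017), 325–347; arXiv:1502.00879.

[Sh] I. R. Shafarevich, *Basic Algebraic Geometry 2: Schemes and Complex Manifolds*, 2nd ed., Springer, 1994.
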